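\documentclass[aps,prl,amsmath,amssymb,onecolumn]{revtex4}
\begin{document}
\title{A note on the optimal entropic uncertainty bound for binned position and momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the infimum $B(\xi)$ of the sum of the Shannon entropies of position and momentum, measured with bins of area $\xi=\delta x\delta p/h$. We raise the bound $\ln(e/2\xi)$ of Bialynicki-Birula by an explicit amount for every $\xi$, and prove that its exact first correction at high resolution is $\pi\xi/3$. For low resolution we obtain an explicit inequality which improves the majorization and Landau-Pollak bounds, and we determine the exact leading correction to the latter. It follows that the interpolation conjectured by Sch\"urmann in 2010 is true for $\xi\le 1/20$ and false for all sufficiently large $\xi$.
\end{abstract}

\maketitle

A wave function and its Fourier transform cannot be sharply peaked at the same time. This is the mathematical content of Heisenberg's principle \cite{H27}, and it can be quantified by the differential entropy $S(\rho)=-\int\rho\ln\rho$ of the densities $\rho=|\psi|^2$ and $\tilde\rho=|\tilde\psi|^2$. In units with $\hbar=1$, the inequality
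\begin{equation}\label{bbm}
S(\rho)+S(\tilde\rho)\ge\ln(\pi e)
\end{equation}
was anticipated by Everett \cite{E57} and Hirschman \cite{H57}, and established by Bialynicki-Birula and Mycielski \cite{BM75} and Beckner \cite{B75}. It holds whenever its left side is defined \cite{FS97}. For a density matrix $\gamma$ whose position and momentum densities $n,\tilde n$ have finite entropies, Frank and Lieb \cite{FL12}, extending work of Rumin \cite{Ru11}, showed that
\begin{equation}\label{fl}
S(n)+S(\tilde n)\ge\ln(2\pi)-{\rm Tr}\,\gamma\ln\gamma .
\end{equation}

A real detector only reports the interval in which an outcome lies. Let the position and momentum axes be divided into bins of lengths $\delta x$ and $\delta p$, with probabilities $q_i$ and $p_k$, where $i,k\in\mathbb Z$. Following Deutsch \cite{D83} and Partovi \cite{P83}, one asks for lower bounds on
\begin{equation}
B(\xi)=\inf_\psi\,\big[H^{(x)}+H^{(p)}\big],\qquad H^{(x)}=-\sum_i q_i\ln q_i,\qquad H^{(p)}=-\sum_k p_k\ln p_k .
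\end{equation}
By dilations and displacements, the infimum depends only on $\xi=\delta x\delta p/2\pi$. By concavity, it is not lowered by admitting mixed states. Bialynicki-Birula \cite{BB84} deduced from (\ref{bbm}) that
\begin{equation}\label{bb}
B(\xi)\ge\ln\frac{e}{2\xi},
\end{equation}
and later posed the improvement of this relation and its R\'enyi version as an open problem \cite{BB06}.

A second group of bounds involves the eigenvalues $\lambda_0(\xi)>\lambda_1(\xi)>\dots$ of the kernel $\sin[c(x-y)]/[\pi(x-y)]$ on $[-1,1]$, where $c=\pi\xi/2$ \cite{SP61}. We write $\epsilon_n=1-\sqrt{\lambda_n}$. By a theorem of Fuchs \cite{F64}, $1-\lambda_n\sim4\sqrt\pi\,8^nc^{n+1/2}e^{-2c}/n!$, so that
\begin{equation}\label{fuchs}
\epsilon_0\sim\pi\sqrt{2\xi}\,e^{-\pi\xi},\qquad \epsilon_0/\epsilon_1\to0\qquad(\xi\to\infty).
\end{equation}
The relation of Maassen and Uffink \cite{MU88} leads to $B\ge-\ln\lambda_0(\xi)$ \cite{S10,RWT12}. Sch\"urmann \cite{S10} proposed to interpolate between this bound and (\ref{bb}) by the conjecture
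\begin{equation}\label{conj}
B(\xi)\ge-\ln\lambda_0(2\xi/e).
\end{equation}
Subsequently, Rudnicki \cite{R15} derived majorization bounds which overtake (\ref{bb}) near $\xi=0.77$. For large $\xi$ they equal $\eta(\epsilon_0)+o(\epsilon_0)$, where $\eta(t)=-t\ln t-(1-t)\ln(1-t)$. In that regime one does better with the argument of de Vicente and S\'anchez-Ruiz \cite{VS08,ZBP14}. It was stated in finite dimensions, but rests only on the inequality of Landau and Pollak \cite{LP61}, and it gives
\begin{equation}\label{vs}
B(\xi)\ge2\eta(\epsilon_0/2)\qquad\text{for }\sqrt{\lambda_0}\ge0.834 .
\end{equation}
A review of the subject is given in \cite{T18}. For $\xi$ below about $0.7$ we know of no earlier improvement of (\ref{bb}).\\

We shall prove four statements. The first is that, for every $\xi>0$,
\begin{equation}\label{R1}
\frac{\xi}{90(1+4\xi)}\ \le\ B(\xi)-\ln\frac{e}{2\xi}\ \le\ \ln\Big(1+\frac{\pi\xi}{3}\Big).
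\end{equation}
The second, our main result, is the sharp form of this correction at high resolution,
\begin{equation}\label{R2}
B(\xi)=\ln\frac{e}{2\xi}+\frac{\pi}{3}\,\xi+O\bigg(\frac{\xi}{\sqrt{\ln(1/\xi)}}\bigg)\qquad(\xi\to0).
\end{equation}
Third, suppose that $\epsilon_0\le1/16$, which is the case for $\xi\ge4/\pi$. Then, for any $0<b\le1/5$,
\begin{equation}\label{R3}
B(\xi)\ge\min\big\{\,2\eta(\epsilon_0/2)+\epsilon_0\ln2,\ \ \eta(b),\ \ \kappa_b\,\epsilon_1\big\},\qquad \kappa_b=\ln\frac{2(1-b)}{b}-2>0 .
\end{equation}
For $b=2\epsilon_0$ and large $\xi$ the first entry is the smallest, by (\ref{fuchs}). Fourth, the sharp correction to (\ref{vs}) at low resolution is
\begin{equation}\label{R4}
B(\xi)=2\eta(\epsilon_0/2)+\big(H_*+o(1)\big)\,\epsilon_0\qquad(\xi\to\infty),
\end{equation}
with the constant
\begin{equation}\label{nu}
H_*=-2\sum_{i\ge1}\nu_i\ln\nu_i\approx1.7,\qquad \nu_i=\frac1\pi\Big(\arcsin\frac1{2i-1}-\arcsin\frac1{2i+1}\Big).
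\end{equation}
The consequences for (\ref{conj}) are drawn at the end.

The upper bound in (\ref{R1}) follows from the familiar device of adding uniform noise \cite{CT}. Take a Gaussian state with $\sigma_x\sigma_p=1/2$ and $\delta x^2/\sigma_x^2=\delta p^2/\sigma_p^2=4\pi\xi$, and average over its displacements within one phase space cell. The average of $H^{(x)}+\ln\delta x$ is the differential entropy of $\rho$ convolved with the uniform density on a bin. This is at most $\frac12\ln[2\pi e(\sigma_x^2+\delta x^2/12)]$. Adding the same estimate for momentum, we find that some displacement satisfies the claimed bound.\\

For the lower bounds we may assume that $H^{(x)}$ and $H^{(p)}$ are finite. Let $\bar\rho$ be the step function equal to $q_i/\delta x$ on the $i$-th bin. Put $D_x=\int\rho\ln(\rho/\bar\rho)\ge0$ and define $D_p$ likewise. Then $S(\rho)=H^{(x)}+\ln\delta x-D_x<\infty$, and similarly for $\tilde\rho$. By (\ref{bbm}) both differential entropies are therefore finite, and
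\begin{equation}\label{G}
G:=H^{(x)}+H^{(p)}-\ln\frac e{2\xi}=\Delta+D_x+D_p,\qquad \Delta:=S(\rho)+S(\tilde\rho)-\ln(\pi e)\ge0 .
\end{equation}
The bound (\ref{bb}) discards all three terms. However, they compete with each other: $D_x$ is small only if $|\psi|$ is close to a step function, while a small $\Delta$ will be seen to force $|\psi|$ to be smooth. We measure the steps by
\begin{equation}
J_x=\sum_i\big(\sqrt{q_{i+1}}-\sqrt{q_i}\big)^2,\qquad J_p=\sum_k\big(\sqrt{p_{k+1}}-\sqrt{p_k}\big)^2 .
\end{equation}

First we show that the steps cannot be too small. The logarithmic Sobolev inequality (Theorem 8.14 of \cite{LL}) states that, for real $\ell\in H^1(\mathbb R)$ and $t>0$,
\[
t\|\ell'\|^2\ge\int\ell^2\ln\frac{\ell^2}{\|\ell\|^2}+\Big(1+\frac12\ln\pi t\Big)\|\ell\|^2 .
\]
Let $\ell$ be the piecewise linear function with $\ell(i)=\sqrt{q_i}$. Then $\|\ell'\|^2=J_x$ and $\|\ell\|^2=1-J_x/6\le1$. The second derivative of $s^2\ln s^2$ is at most $6$ on $(0,1]$, so the error formula of the trapezoidal rule gives $\int\ell^2\ln\ell^2\ge-H^{(x)}-J_x/2$. Hence
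\[
H^{(x)}\ge1+\frac12\ln\pi t-\Big(t+\frac23+\frac1{12}\ln\pi t\Big)J_x .
\]
Adding the same inequality for momentum and choosing $t=1/(2\pi\xi)$, we obtain
\begin{equation}\label{iso}
\Big(\frac1{2\pi\xi}+\frac23+\frac1{12}\ln\frac1{2\xi}\Big)(J_x+J_p)\ge1-G .
\end{equation}

It remains to bound $J_x$ from above; the same arguments applied to $\tilde\psi$ then bound $J_p$. Since $\Delta$, $D_x$ and $J_x$ are unchanged when state and bins are dilated and displaced together, we take the position bins to be $[i,i+1)$. We write $R=|\psi|$, $\bar R=\sqrt{\bar\rho}$ and $\zeta=R-\bar R$. A subscript $a$ denotes translation, as in $\psi_a(x)=\psi(x+a)$.

Two elementary inequalities are needed. For $\alpha,\beta,q,q'\ge0$,
\begin{equation}\label{gross}
\alpha^2\ln\frac{2q}{q+q'}+\beta^2\ln\frac{2q'}{q+q'}\le(\alpha-\beta)^2 ,
\end{equation}
where terms with a vanishing coefficient are omitted. Indeed, the left side is largest for $q:q'=\alpha^2:\beta^2$, and there (\ref{gross}) is the two-point inequality of Gross \cite{G75}. Moreover,
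\[
2s^2\ln s-s^2+1\ge2(s-1)^2-(1-s)_+^3\qquad(s\ge0).
\]
For $s\ge1$ this follows by comparing second derivatives, and for $s\le1$ it is equivalent to $2\ln s\ge s-1/s$. Setting $s=R/\bar R$ and integrating against $\bar\rho$ gives
\begin{equation}\label{D}
D_x\ge2\|\zeta\|^2-\int\frac{(\bar R-R)_+^3}{\bar R}\ \ge\ \|\zeta\|^2 .
\end{equation}

The central step is to let $\psi$ interfere with a shifted copy of itself. Fix $a>0$, choose $|z|=1$ with $\bar z\langle\psi,\psi_a\rangle\ge0$, and put
\[
\psi_\pm=\tfrac12(\psi_a\pm z\psi),\qquad w=\|\psi_-\|^2,\qquad m=\tfrac12(\rho+\rho_a).
\]
Then $\psi_+\perp\psi_-$, $|\psi_+|^2+|\psi_-|^2=m$ and $|\tilde\psi_+|^2+|\tilde\psi_-|^2=\tilde\rho$. We have $w=\frac12(1-|\langle\psi,\psi_a\rangle|)\le\frac12$, and $w>0$ because a translation has no eigenvectors. Let $r$ be a probability density with $\int m|\ln r|<\infty$, and let $g,\tilde g\ge1$ be bounded functions with $\int rg\cdot\int\tilde\rho\tilde g\le4/e$. We claim that
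\begin{equation}\label{key}
\int|\psi_-|^2\ln g+\int|\tilde\psi_-|^2\ln\tilde g\ \le\ \Delta+K(r),\qquad K(r):=-\int m\ln r-S(\rho).
\end{equation}

To prove this, let $\phi_\pm=\psi_\pm/\|\psi_\pm\|$ and
\[
E_\pm=-\int|\phi_\pm|^2\ln r-\int|\tilde\phi_\pm|^2\ln\tilde\rho-\ln(\pi e).
\]
All integrals and entropies occurring here are finite, since $|\phi_\pm|^2\le m/w$ and $|\tilde\phi_\pm|^2\le\tilde\rho/w$. Positivity of relative entropy and (\ref{bbm}) give $E_+\ge0$. Consequently
\begin{equation}\label{E}
w(E_++E_-)\le(1-w)E_++wE_-=\Delta+K(r).
\end{equation}
Now apply (\ref{fl}) to the equal mixture of $\phi_+$ and $\phi_-$, whose von Neumann entropy is $\ln2$. Its densities $n,\tilde n$ have nonnegative relative entropy with respect to the normalized versions of $rg$ and $\tilde\rho\tilde g$. Thus
\[
\ln(4\pi)\le S(n)+S(\tilde n)\le\frac{E_++E_-}{2}+\ln(\pi e)-\int n\ln g-\int\tilde n\ln\tilde g+\ln\frac4e .
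\]
The constants cancel. Since $2n\ge|\phi_-|^2$, $2\tilde n\ge|\tilde\phi_-|^2$ and $g,\tilde g\ge1$, multiplication by $2w$ and (\ref{E}) yield (\ref{key}).\\

For the lower bound in (\ref{R1}) we take $a=1/41$ and $r=\frac12(\bar\rho+\bar\rho_a)$. Let $\Sigma$ be the union of the strips $[i-a,i)$, and let $\alpha_i$ and $\beta_i$ be the $L^2$ norms of $\psi$ on $[i-a,i)$ and $[i,i+a)$. Put $d=\sum_i(\alpha_i-\beta_i)^2$. Outside $\Sigma$ we have $r=\bar\rho=\bar\rho_a$, and on the $i$-th strip $r=(q_{i-1}+q_i)/2$. Therefore $\int_\Sigma r=a$ and, by (\ref{gross}),
\[
K(r)=D_x+\frac12\sum_i\Big[\alpha_i^2\ln\frac{2q_{i-1}}{q_{i-1}+q_i}+\beta_i^2\ln\frac{2q_i}{q_{i-1}+q_i}\Big]\le D_x+\frac d2 .
\]
Choose $\tilde g=1$, and $g=e^3$ on $\Sigma$ and $g=1$ elsewhere. This is admissible, because $1+(e^3-1)/41<1.47<4/e$. The triangle inequality on each strip gives $\int_\Sigma|\psi_-|^2\ge d/4$. So (\ref{key}) implies $3d/4\le\Delta+D_x+d/2$, that is, $d\le4(\Delta+D_x)$.

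Next, $|\alpha_i-\sqrt{aq_{i-1}}|$ and $|\beta_i-\sqrt{aq_i}|$ are bounded by the norms of $\zeta$ on the corresponding intervals, all of which are disjoint. With (\ref{D}) and the Cauchy-Schwarz inequality we get
\[
\sqrt{aJ_x}\le\sqrt d+\sqrt2\,\|\zeta\|\le2\sqrt{\Delta+D_x}+\sqrt{2D_x}\le\sqrt{6(\Delta+2D_x)} .
\]
Adding the squares of this estimate and its momentum counterpart, we find
\begin{equation}\label{J}
J_x+J_p\le492\,G .
\end{equation}
Since $\ln s\le s/e$, the first factor in (\ref{iso}) is at most $0.175/\xi+2/3$. Then (\ref{iso}) and (\ref{J}) give $1\le G\,(87/\xi+329)$, which proves (\ref{R1}).\\

We turn to (\ref{R2}). In view of (\ref{R1}), only the lower bound is needed, and only for states with $G\le2\xi$. Let $\xi$ be small, put $L=\ln(1/\xi)$, and let $C$ denote absolute constants. By (\ref{G}), (\ref{D}) and (\ref{J}), the quantities $\Delta$, $\|\zeta\|^2$ and $J_x$ are all at most $C\xi$. We now use (\ref{key}) with $r=m$ and arbitrary $0<a\le1$. From (\ref{gross}) and $\|\bar R_a-\bar R\|^2=aJ_x$ we have
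\[
K(m)\le\tfrac12\|R_a-R\|^2\le\tfrac12\big(\sqrt{J_x}+2\|\zeta\|\big)^2\le C\xi .
\]
The choice $g=4/e$, $\tilde g=1$ shows that $w\le C\xi$. Consider the functions
\[
u=\frac{|\psi_-|^2}{m},\qquad v=\frac{|\tilde\psi_-|^2}{\tilde\rho}=\frac14|e^{iap}-z|^2,
\]
with $u=0$ where $m=0$. They take values in $[0,1]$, and $\int mu=\int\tilde\rho v=w$. As $4/3<4/e$, we may apply (\ref{key}) once with $(g,\tilde g)=(1+\frac{u}{3w},1)$ and once with $(g,\tilde g)=(1,1+\frac{v}{3w})$. Concavity gives $\ln(1+\frac{u}{3w})\ge u\ln(1+\frac{1}{3w})\ge uL/2$, and likewise for $v$. Hence, uniformly in $a$,
\begin{equation}\label{uv}
\int mu^2+\int\tilde\rho\,v^2\le C\xi/L .
\end{equation}
The extra factor $1/L$ has two consequences, which together give the sharp constant.

The first consequence is that $R$ is nearly linear on each bin. At a point $x$, put $Z_1=\bar z\psi(x+a)$ and $Z_2=2\psi(x)-Z_1$. Then $|Z_1-Z_2|^2=16mu$ and $|Z_1|+|Z_2|\ge\max(R_a,2R)\ge\sqrt m$, so that
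\[
0\le|Z_1|+|Z_2|-|Z_1+Z_2|\le\frac{|Z_1-Z_2|^2}{|Z_1|+|Z_2|}\le16\sqrt m\,u .
\]
Here $|Z_1|=R_a$ and $|Z_1+Z_2|=2R$, while $|Z_2|$ differs from $R_{-a}$ by at most the modulus of $\bar z\psi_a+z\psi_{-a}-2\psi$. The Fourier transform of the last function is $-4v\tilde\psi$. By (\ref{uv}) it follows that $\|R_a+R_{-a}-2R\|^2\le C\xi/L$. Averaging over $a\in(0,1]$ and using Plancherel's theorem, we obtain
\[
\sigma^2:=\int\min(p^4,1)\,|\tilde R(p)|^2\,dp\le C\xi/L .
\]
Let $R^\flat$ be the part of $R$ with frequencies $|p|\le1$, and now let $\ell$ be the piecewise linear interpolant of $R^\flat$ at the integers. Then $\|R-R^\flat\|\le\sigma$, and Wirtinger's inequality on each bin gives $\|R^\flat-\ell\|\le\|(R^\flat)''\|\le\sigma$. Since $\ell$ is linear and $\bar R$ is constant on each bin, $\|\ell'\|\le\sqrt{12}\,\|\ell-\bar R\|\le\sqrt{12}\,(\|\zeta\|+2\sigma)$. Finally, $\sqrt{q_i}$ is the norm of $R$ on the $i$-th bin, so that
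\begin{equation}\label{lin}
\sqrt{J_x}\le\|R(\cdot+1)-R\|\le\|\ell'\|+4\sigma\le\sqrt{12}\,\|\zeta\|+C\sqrt{\xi/L}.
\end{equation}

The second consequence is that the cubic term in (\ref{D}) is negligible. The function $s\mapsto s\,(1-R(x)/\sqrt s)_+^4$ is convex, being the perspective of the convex function $\tau\mapsto(1-\sqrt\tau)_+^4$. For $x$ in the $i$-th bin, Jensen's inequality therefore gives
\[
\frac{(\sqrt{q_i}-R(x))_+^4}{q_i}\le\int_i^{i+1}\frac{(R(y)-R(x))_+^4}{\rho(y)}\,dy .
\]
We integrate over $x$. Each pair of points at distance $a$ contributes in at most one order, and $(R_a-R)^4/\max(\rho,\rho_a)\le16mu^2$. Thus
\[
\int\frac{(\bar R-R)_+^4}{\bar\rho}\le16\int_0^1da\int mu^2\le C\xi/L .
\]
By the Cauchy-Schwarz inequality, the cubic term in (\ref{D}) is at most $C\|\zeta\|\sqrt{\xi/L}\le C\xi/\sqrt L$. Combined with (\ref{lin}), this gives $D_x\ge J_x/6-C\xi/\sqrt L$. The same holds for momentum, and (\ref{iso}) gives $J_x+J_p\ge2\pi\xi\,(1-C\xi L)$. We conclude that
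\[
G\ge D_x+D_p\ge\frac{\pi\xi}{3}-\frac{C\xi}{\sqrt L},
\]
which completes the proof of (\ref{R2}).\\

For low resolution we take the position bins to be $[2i-1,2i+1)$ and the momentum bins to be $c\,[2k-1,2k+1)$. After a displacement of the state, $q_0$ and $p_0$ are the largest probabilities. Let $Q$ and $P$ project onto these two central bins, and put $t_x=1-q_0$ and $t_p=1-p_0$. Then $t_x+t_p$ is the expectation of $A=2-Q-P$.

We recall some facts from \cite{SP61,LP61}. The prolate spheroidal functions $\varphi_n$ have parity $(-1)^n$ and form an orthonormal basis of the range of $P$. The functions $Q\varphi_n/\sqrt{\lambda_n}$ form one of the range of $Q$. The planes spanned by $\varphi_n$ and $Q\varphi_n$ are mutually orthogonal, $Q+P$ has the eigenvalues $1\pm\sqrt{\lambda_n}$ on them, and it vanishes on their orthogonal complement. So the lowest eigenvalue of $A$ is $\epsilon_0$, with the even eigenvector
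\begin{equation}\label{star}
\psi_*=\frac{\varphi_0+Q\varphi_0/\sqrt{\lambda_0}}{\sqrt{2+2\sqrt{\lambda_0}}},
\end{equation}
and $A\ge\epsilon_1$ on the orthogonal complement of $\psi_*$. The Landau-Pollak inequality states that every unit vector $\phi$ satisfies
\begin{equation}\label{lp}
\arccos\|Q\phi\|+\arccos\|P\phi\|\ge\theta_0:=\arccos\sqrt{\lambda_0}.
\end{equation}

The bound (\ref{vs}) allows all probability outside the central bin to lie on one side of it. To prove (\ref{R3}) we show that such an asymmetry is costly. If $t_x>b$, then $H^{(x)}\ge\eta(b)$, because $H^{(x)}\ge\max\{\eta(t_x),-\ln q_0\}$. The same applies to $t_p$, so we may assume $t_x,t_p\le b$. Split $\psi$ into its even and odd parts, with squared norms $1-\omega$ and $\omega$. Write $t_x=s_x+o_x$ and $t_p=s_p+o_p$ for their respective contributions.

Let $q_\pm$ be the total probabilities to the right and left of the central bin, and let $f(t)=\eta(t)+t\ln2$. The triangle inequality gives $(\sqrt{q_+}-\sqrt{q_-})^2\le\int_1^\infty|\psi(x)-\psi(-x)|^2dx=2o_x$. Merging the bins on each side and using (\ref{gross}) and the concavity of $f$, we find
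\begin{equation}\label{three}
H^{(x)}\ge f(t_x)-\sum_\pm q_\pm\ln\frac{2q_\pm}{t_x}\ge f(t_x)-2o_x\ge f(s_x)+\kappa_b\,o_x ,
\end{equation}
since $\kappa_b=f'(b)-2$. The same holds for momentum. The odd part is orthogonal to $\psi_*$, so $o_x+o_p\ge\omega\epsilon_1$.

For the even part we argue as in \cite{VS08}. The function $F(\theta)=f(\sin^2\theta)$ has
\[
F''(\theta)=2\cos2\theta\,\ln(2\cot^2\theta)-4 .
\]
This decreases on $(0,\pi/4)$ and is still positive at $\cos\theta=15/16$, where it equals $\frac{97}{64}\ln\frac{450}{31}-4$. Hence $F$ is increasing and convex on $[0,\theta_0]$. Also $F\ge F(\theta_0)$ on $[\theta_0,\pi/2]$, because $f$ is concave and $F(\theta_0)<f(1/8)<f(1)$. Therefore $\theta_1+\theta_2\ge\theta_0$ implies $F(\theta_1)+F(\theta_2)\ge2F(\theta_0/2)=2f(\epsilon_0/2)$. We apply this with (\ref{lp}) to the normalized even part, if it is nonzero, and use $f(s)\ge(1-\omega)f(s/(1-\omega))$. Then (\ref{three}) gives
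\[
H^{(x)}+H^{(p)}\ge(1-\omega)\,2f(\epsilon_0/2)+\omega\,\kappa_b\epsilon_1 ,
\]
and (\ref{R3}) follows.\\

For (\ref{R4}) we need the limit, as $c\to\infty$, of the probability measures $d\mu_c=\varphi_0^2\,dx/N$ on $[1,\infty)$, where $N=\int_1^\infty\varphi_0^2$. The answer is the one suggested by the asymptotic expansions of Slepian \cite{Sl65}; we give a direct proof. The real entire function $\varphi_0$ satisfies \cite{SP61}
\[
(X\varphi_0')'+Y\varphi_0=0,\qquad X=x^2-1,\qquad Y=c^2x^2-\chi .
\]
Here $\chi$ is the minimum of $\int_{-1}^1[(1-x^2)y'^2+c^2x^2y^2]$ over normalized $y$. A trial function of width $c^{-1/2}$ shows that $0\le\chi\le Cc$ for large $c$.

For $x>1$ the function $y=\sqrt X\varphi_0$ solves $y''+k^2y=0$, with $k^2=c^2+(c^2-\chi)/X+1/X^2$. For large $c$ this coefficient is decreasing and exceeds $c^2$, so $\mathcal E=y'^2+k^2y^2$ is decreasing. Fix a smooth $\beta\ge0$ of integral one supported in $(3/2,2)$. Integration by parts gives
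\[
\mathcal E(2)\le\int\beta\mathcal E=\int\big(2\beta k^2+\tfrac12\beta''\big)y^2\le Cc^2N .
\]
Consequently
\begin{equation}\label{tail}
\varphi_0(x)^2\le CN/x^2\qquad(x\ge2),
\end{equation}
and the family $\mu_c$ is tight.

The function $s=\varphi_0^2$ obeys $X(Xs')'=2(X\varphi_0')^2-2XYs$, and hence $(X(Xs')')'+4XYs'+2(XY)'s=0$. We multiply by a test function $\tau\in C_c^\infty(\mathbb R)$ and integrate over $[1,\infty)$. All boundary terms vanish because $X(1)=0$, and we get
\[
\int\big[(X(X\tau')')'+4XY\tau'+2(XY)'\tau\big]\,d\mu_c=0 .
\]
Dividing by $c^2$, we see that any weak limit $\mu$ satisfies $\int(2W\tau'+W'\tau)\,d\mu=0$, where $W=x^2(x^2-1)$. For $x>1$ the integrand equals $2\sqrt W(\sqrt W\tau)'$, so there $d\mu$ is a multiple of $dx/\sqrt W$. This part of $\mu$ contributes zero for every $\tau$. Since $W'(1)\ne0$, there is no atom at $x=1$. Thus
\[
d\mu=\frac2\pi\,\frac{dx}{x\sqrt{x^2-1}} .
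\]

By (\ref{star}), the state $\psi_*$ has $t_x=\epsilon_0/2$ and is proportional to $\varphi_0$ outside the central bin. Its conditional probabilities $q_i/t_x$, $i\ne0$, therefore tend to the numbers $\nu_{|i|}$ of (\ref{nu}). They are bounded by $C/i^2$ because of (\ref{tail}), so their entropy tends to $H_*$. The Fourier transform, rescaled by $c$, interchanges $Q$ and $P$. It thus preserves $\psi_*$ up to a phase, which gives $p_i=q_i$. For any state,
\begin{equation}\label{group}
H^{(x)}=\eta(t_x)-t_x\sum_{i\ne0}\frac{q_i}{t_x}\ln\frac{q_i}{t_x},
\end{equation}
and likewise for momentum. Applied to $\psi_*$, this proves the upper bound in (\ref{R4}).

Conversely, consider states with $H^{(x)}+H^{(p)}\le B(\xi)+o(\epsilon_0)$, and let $T=t_x+t_p\ge\epsilon_0$. Since $H^{(x)}\ge t_x$ and $H^{(p)}\ge t_p$, we have $T\to0$. By (\ref{group}) and the upper bound, $T\ln(1/T)\le\epsilon_0[\ln(1/\epsilon_0)+C]$, so that $T/\epsilon_0\to1$. Write $\psi=\alpha\psi_*+\psi_\perp$ with $\psi_\perp\perp\psi_*$. Then
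\[
T-\epsilon_0=\langle\psi_\perp,(A-\epsilon_0)\psi_\perp\rangle\ge\Big(1-\frac{\epsilon_0}{\epsilon_1}\Big)\langle\psi_\perp,A\psi_\perp\rangle ,
\]
and (\ref{fuchs}) implies
\[
\epsilon_1\|\psi_\perp\|^2\le\|(1-Q)\psi_\perp\|^2+\|(1-P)\psi_\perp\|^2=o(\epsilon_0).
\]
Hence $|\alpha|\to1$, and both tails of $\psi$ agree with those of $\alpha\psi_*$ up to $o(\sqrt{\epsilon_0})$ in norm. It follows that $t_x/T\to1/2$, and that $q_i/t_x$ and $p_i/t_p$ tend to $\nu_{|i|}$. By Fatou's lemma, both conditional entropies in (\ref{group}) are at least $H_*-o(1)$. Moreover, using $T\ge\epsilon_0$,
\[
\eta(t_x)+\eta(t_p)=T\ln\frac eT+T\,\eta(t_x/T)+O(T^2)\ge\epsilon_0\ln\frac{2e}{\epsilon_0}-o(\epsilon_0).
\]
The right side equals $2\eta(\epsilon_0/2)-o(\epsilon_0)$, which proves (\ref{R4}).\\

We can now return to the conjecture (\ref{conj}). A constant trial function and $\sin t/t\ge1-t^2/6$ give $\lambda_0(\xi)\ge\xi\,(1-\pi^2\xi^2/36)$. For $\xi\le1/20$ we therefore have
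\[
-\ln\lambda_0(2\xi/e)\le\ln\frac e{2\xi}+0.15\,\xi^2<\ln\frac e{2\xi}+\frac{\xi}{90(1+4\xi)} .
\]
So (\ref{R1}) proves the conjecture in this range, and (\ref{R2}) shows that the true gain over (\ref{bb}) is of order $\xi$ rather than $\xi^2$. On the other hand, (\ref{fuchs}) and (\ref{R4}) give
\[
B(\xi)\sim\sqrt2\,\pi^2\xi^{3/2}e^{-\pi\xi},\qquad -\ln\lambda_0(2\xi/e)\sim4\pi\sqrt{\xi/e}\;e^{-2\pi\xi/e}\qquad(\xi\to\infty).
\]
Since $2/e<1$, the state (\ref{star}) violates (\ref{conj}) for all sufficiently large $\xi$.

To illustrate (\ref{R3}), take $\xi=4/\pi$, where the tabulated eigenvalues are $\lambda_0=0.88056$ and $\lambda_1=0.35564$ \cite{SP61}. With $b=1/10$ we obtain $B\ge0.317$. The bound (\ref{bb}), the Maassen-Uffink bound, the majorization bound and (\ref{vs}) give $0.065$, $0.127$, $0.240$ and $0.275$, respectively.

The explicit constant $1/90$ in (\ref{R1}) is far below the asymptotically sharp value $\pi/3$. Between $\xi\approx0.7$ and $\xi=4/\pi$ we claim no improvement on the earlier bounds, and the value of $\xi$ at which (\ref{conj}) first fails remains to be located.

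\end{document}
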